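\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\title{\bfseries Optimal powers in the sharp Sobolev inequality on the sphere: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
{\small
Let $1<p<n$ and $p^*=np/(n-p)$, and let $K_{n,p}$ be the best Sobolev
constant of $\R^n$. Zhou and Zou recently found all $\theta>0$ such that
\[
 \|u\|_{p^*}^\theta\le K_{n,p}^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta,
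 \qquad u\in W^{1,p}(\Sn),
\]
for some finite $B$. We give a short proof of their theorem for all $n$ and
$p$, endpoints included. It relies only on the sharp Euclidean inequality for
radial functions and on the P\'olya--Szeg\H{o} inequality. No compactness
argument, Euler--Lagrange equation or asymptotic expansion is needed.

The same estimates recover their sharp growth rates for the lower-order
coefficient when the gradient coefficient tends to its optimal value. At
$n=p^2$, an average over the cutoff radius takes the place of the stability
theorem of Figalli and Zhang.
}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix an integer $n\ge2$ and an exponent $p\in(1,n)$, and write $p^*=np/(n-p)$.
Aubin~\cite{Aubin} and Talenti~\cite{Talenti} computed the least constant
$K_{n,p}$ in
\begin{equation}\label{eq:euclid}
 \|v\|_{L^{p^*}(\R^n)}\le K_{n,p}\|\nabla v\|_{L^p(\R^n)},
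 \qquad v\in C_c^\infty(\R^n).
\end{equation}
On the round unit sphere $\Sn$, with norms taken in the Riemannian measure
$dV$, a lower-order term has to be added. We call $\theta>0$
\emph{admissible} if there is a finite $B>0$ such that
\begin{equation}\label{eq:main}
 \|u\|_{p^*}^\theta\le K_{n,p}^\theta\|\nabla u\|_p^\theta+B\|u\|_p^\theta
 \qquad\text{for every real }u\in W^{1,p}(\Sn),
\end{equation}
and we write $\T(n,p)$ for the set of admissible powers.

The first results are due to Aubin~\cite[Theorem 8]{Aubin}, who reached
$\theta=\min\{p,p/(p-1)\}$. The power $\min\{p,2\}$ works on every closed
manifold, by Hebey--Vaugon~\cite{HV}, Aubin--Li~\cite{AL} and
Druet~\cite{Druet99}. For $p>2$ and $n<p^2$,
Aubin--Li~\cite[Theorem 1.3]{AL} obtained all powers strictly below the
endpoints in Theorem~\ref{thm:powers}. For $p>2$ and $n<3p-2$, the endpoint
$\theta=p$ results from an inequality on small caps due to
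Bandle--Peletier--Stingelin~\cite{BPS} and from the local-to-global
principle of~\cite{AL,Druet02}. In the other direction,
Druet~\cite{Druet98,Druet02} found the obstructions caused by positive scalar
curvature, and Frank--Jin--Wang--Xiong~\cite{FJWX} found the logarithmic
obstruction at $n=3p-2$. Zhou and Zou completed the picture.

\begin{theorem}[Optimal outer powers; {\cite[Theorem 1.1]{ZZ}}]
\label{thm:powers}
For every integer $n\ge2$ and every $p\in(1,n)$,
\[
 \T(n,p)=
 \begin{cases}
 (0,p],&p\le2,\ n\le p^2,\\
 (0,\min\{2,p^*,n/p\}],&p\le2,\ n>p^2,\\
 (0,2],&p>2,\ n\ge p^2,\\
 \Bigl(0,\dfrac{2p(n-p)}{np+2n-3p^2}\Bigr],&p>2,\ 3p-2<n<p^2,\\
 (0,p),&p>2,\ n=3p-2,\\
 (0,p],&p>2,\ n<3p-2.
 \end{cases}
\]
\end{theorem}

Our purpose is to give a short proof of this theorem. The method also yields
the second theorem of~\cite{ZZ}, which concerns the coefficient
\begin{equation}\label{eq:Beps}
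 B_\varepsilon(n,p)=\sup_{u\in W^{1,p}(\Sn)\setminus\{0\}}
 \frac{\|u\|_{p^*}^p-(K_{n,p}^p+\varepsilon)\|\nabla u\|_p^p}{\|u\|_p^p}.
\end{equation}
The symbol $\asymp$ stands for two-sided bounds with positive constants
depending only on $n$ and $p$.

\begin{theorem}[Growth of the lower-order coefficient; {\cite[Theorem 1.2]{ZZ}}]
\label{thm:growth}
If $p>2$ and $n\ge3p-2$, then for all sufficiently small $\varepsilon>0$,
\[
 B_\varepsilon(n,p)\asymp
 \begin{cases}
 \varepsilon^{1-p/2},&n>p^2\quad\text{\rm(I)},\\
 \varepsilon^{-p(n-3p+2)/(2(n-p))},&3p-2<n<p^2\quad\text{\rm(II)},\\
 \varepsilon^{1-p/2}/\log(1/\varepsilon),&n=p^2\quad\text{\rm(III)},\\
 [\log(1/\varepsilon)]^{p/2},&n=3p-2\quad\text{\rm(IV)}.
 \end{cases}
\]
\end{theorem}

In~\cite{ZZ}, the range $p>2$, $n\ge3p-2$ of Theorem~\ref{thm:powers} is
deduced from Theorem~\ref{thm:growth}. The passage from caps to the sphere
goes through concentration-compactness and energy estimates for a $p$-Laplace
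equation. That proof also uses stereographic averaging and expansions of
cut-off Talenti functions, and several of the other cases rest on the results
quoted above. The logarithm in (III) is obtained there from the stability
theorem of Figalli--Zhang~\cite{FZ}.

Two observations make these tools unnecessary. First, a radial nonincreasing
function $w$ can be localized to a cap of radius $R$ by taking, for $r>R/2$,
its minimum with a linear function. Unlike multiplication by a cutoff, this
creates no cross term in the energy, and the cost is at most
$CR^{-p}\|w\|_p^p$ whether or not $w$ solves an equation. Second, if Talenti
functions are moved to a cap by an energy-preserving change of variables,
only their $L^{p^*}$ norm has to be estimated. The elementary inequalities
$1-1/F\le\log F\le F-1$ then give the lower bound for these test functions and
the matching upper bound for all profiles on the cap. For (III) we add one
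more step, an integration over $R$.

The other ingredients are known, and we reprove what we need of them. The
change of variables is the radial transplantation
of~\cite[Section 2.3]{ZZ}, which for $p=2$ appears in
Bandle--Brillard--Flucher~\cite{BBF}. From~\cite{ZZ} we also take the upper
bounds on its Jacobian (Lemma 2.5 there), the moment bound and the height
truncation (Lemmas 4.1 and 4.2), and the choice of radii and added constants in
the tests (Propositions 3.1 and 4.4). Transplanted Talenti functions are used
in~\cite[Lemma 5.2]{ZZ} to bound $B_0(n,p)$ when $n<3p-2$. Added constants and
shrinking supports also occur in the tests of Jiang, Shu and Wang for the
trace inequality; see the account in~\cite[Section 2]{Li}. The device of
attaching an explicit tail to a radial function goes back at least to
Brezis--Lieb~\cite{BL}. We do not discuss the results of~\cite{ZZ} on the
dependence of $B_0(n,p)$ on $p$.

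Section~\ref{sec:prelim} contains the basic estimates, and
Section~\ref{sec:powers} proves Theorem~\ref{thm:powers}.
Section~\ref{sec:growth}, which is not needed for that proof, treats
Theorem~\ref{thm:growth}.

\section{Preliminaries and localization}\label{sec:prelim}

We abbreviate
\[
 s=p^*,\qquad K=K_{n,p},\qquad a=\frac{n-p}{p-1},\qquad \beta=\frac{n-p}{p},
\]
so that
\[
 (a+1)(p-1)=n-1,\qquad n-ap=p-a,\qquad \beta s=n,\qquad \beta+\frac ap=a.
\]
Let $r$ be the distance to a fixed pole of $\Sn$, and let $B_R=\{r<R\}$. The
letters $C,c$ denote positive constants that depend only on $n,p$ and on
parameters that have been fixed. In this section they are independent of $R$,
unless written $C_R$. A \emph{profile} is a nonnegative function in
$W^{1,p}(\Sn)$ that is a nonincreasing function of $r$. We always use its
representative that is locally absolutely continuous on $(0,\pi)$.

Two classical facts are used without proof.
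\begin{enumerate}[label=(F\arabic*)]
\item (Aubin~\cite{Aubin}, Talenti~\cite{Talenti}.) Let $v\ge0$ be
nonincreasing and locally absolutely continuous on $(0,\infty)$, with limit
$0$ at infinity. Then $v(|x|)$ satisfies~\eqref{eq:euclid}. Equality holds for
\[
 U_\lambda(x)=\lambda^{-\beta}U(x/\lambda),\qquad
 U(x)=c_{n,p}\bigl(1+|x|^{p/(p-1)}\bigr)^{-\beta}\asymp(1+|x|)^{-a}.
\]
We choose $c_{n,p}$ so that
$\|U_\lambda\|_{L^s(\R^n)}=K\|\nabla U_\lambda\|_{L^p(\R^n)}=1$.
\item (P\'olya--Szeg\H{o} inequality on the sphere; see~\cite[Chapter 7]{Baernstein}.)
For each $u\in W^{1,p}(\Sn)$ there is a profile $w$, equimeasurable with
$|u|$, such that $\|\nabla w\|_p\le\|\nabla u\|_p$.
\end{enumerate}

Define the deficit $D$ and the class $\W$ by
\[
 D(u)=\|u\|_s^s-K^s\|\nabla u\|_p^s,\qquad
 \W=\{\text{profiles }w:\ \|w\|_s=1,\ D(w)>0\}.
\]
For $w\in\W$ we always write
\[
 z=\|w\|_p,\qquad \xi=K\|\nabla w\|_p.
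\]
Thus $0<z\le C$, $\xi<1$ and $D(w)=1-\xi^s\le1$. By (F2) and homogeneity, it
is enough to check~\eqref{eq:main} on $\W$, where it reads
$1-\xi^\theta\le Bz^\theta$. Since $z$ is bounded and
$1-\xi^\theta\le1-\xi^s$ for $\theta\le s$, we have
\begin{equation}\label{eq:reduction}
 D(w)\le Cz^\theta\ \text{ on }\W
 \quad\Longrightarrow\quad(0,\theta]\subset\T(n,p)
 \qquad(0<\theta\le s).
\end{equation}

\subsection{Moments and localization}

\begin{lemma}[Moments]\label{lem:moment}
Every $w\in\W$ satisfies
\[
 r^nw(r)^p\le Cz^p\quad(0<r<\pi),\qquad
 \int_{\Sn}r^bw^s\,dV\le Cz^b\quad(0<b\le s).
\]
\end{lemma}

\begin{proof}
Monotonicity gives $|B_r|\,w(r)^p\le z^p$, which is the first bound. Hence
$r^sw^s=(r^nw^p)^{s/n}w^p\le Cz^{s-p}w^p$, and integration gives the case
$b=s$. For $b<s$, apply Jensen's inequality to the probability measure
$w^s\,dV$.
\end{proof}

\begin{lemma}[Localization]\label{lem:local}
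Let $w\in\W$ and $z\le R\le1$, and put $h=w(R/2)$. Each of the following
functions $f$ is a profile with $f\le w$ that vanishes for $r\ge R$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $f=w$ for $r\le R/2$ and $f=\min\{w,\,h(2-2r/R)_+\}$ for $r\ge R/2$,
then
\[
 D(w)-D(f)\le Ch^pR^{n-p}+C(z/R)^s\le C(z/R)^p.
\]
\item If $f=(w-h)_+$, then $D(w)-D(f)\le C_Rz^m$, where $m=\min\{s,n/p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is clear, since the two formulas in (i) agree at $r=R/2$.
By Lemma~\ref{lem:moment}, $h^pR^{n-p}\le C(z/R)^p\le C$.

(i) Almost everywhere, $\nabla f$ is the gradient of $w$ or of
$h(2-2r/R)_+$. Therefore $K^p\|\nabla f\|_p^p\le\xi^p+Ch^pR^{n-p}$. Both terms
on the right are bounded, so the mean value theorem gives
$K^s\|\nabla f\|_p^s\le\xi^s+Ch^pR^{n-p}$. By Lemma~\ref{lem:moment}, the loss
of mass is
\[
 \|w\|_s^s-\|f\|_s^s\le\int_{\{r>R/2\}}w^s\,dV
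 \le(2/R)^s\int_{\Sn}r^sw^s\,dV\le C(z/R)^s.
\]

(ii) Here $\|\nabla f\|_p\le\|\nabla w\|_p$ and
$w^s-f^s\le shw^{s-1}\le C_Rz\,w^{m-1}w^{s-m}$. We have $1<m\le s$ and
\[
 \frac{m-1}{p}+\frac{s-m}{s}=1+\frac mn-\frac1p\le1.
\]
As $\Sn$ has finite volume, H\"older's inequality gives
$\int_{\Sn}w^{m-1}w^{s-m}\,dV\le Cz^{m-1}$.
\end{proof}

\subsection{Radial transplantation}

For $0<r<R\le1$, define $t=t(r)$ and $I_R(r)$ by
\[
 t^{-a}=a\int_r^R(\sin\tau)^{-a-1}\,d\tau,\qquad
 I_R(r)=\int_r^R\tau^{1-a}\,d\tau.
\]
The map $r\mapsto t$ is an increasing diffeomorphism from $(0,R)$ onto
$(0,\infty)$, and $t'=(t/\sin r)^{a+1}$. With $F=(\sin r/t)^a$ and
$k=(n+a)/a$, this gives
\[
 (t')^{p-1}\sin^{n-1}r=t^{n-1},\qquad \sin^{n-1}r\,dr=F^kt^{n-1}\,dt.
\]
So if radial functions $f$ on $B_R$ and $v$ on $\R^n$ are related by
$f(r)=v(t)$, where $t=|x|$, then
\begin{equation}\label{eq:transplant}
 \int_{B_R}|\nabla f|^p\,dV=\int_{\R^n}|\nabla v|^p\,dx,
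 \qquad dV=F^k\,dx.
\end{equation}

To estimate the Jacobian, consider
\[
 H=t^{-a}-(\sin r)^{-a}
  =a\int_r^R\frac{1-\cos\tau}{(\sin\tau)^{a+1}}\,d\tau-(\sin R)^{-a}.
\]
The integral is comparable to $I_R(r)$, and $\sin R\asymp R$. Moreover,
$F-1=H\sin^ar$ and $1-1/F=Ht^a$. Applying $1-1/y\le\log y\le y-1$ with
$y=F^k$ and with $y=F$, we obtain
\begin{align}
 1-F^{-k}&\le k\log F\le kH\sin^ar
   \le r^a\bigl(C_1I_R(r)-c_1R^{-a}\bigr)=:\omega_R(r),\label{eq:up}\\
 F^k-1&\ge k\log F\ge kHt^a
   \ge t^a\bigl(cI_R(r)-CR^{-a}\bigr),\label{eq:down}
\end{align}
where $C_1,c_1>0$ depend only on $n,p$.

\begin{lemma}[The deficit on a cap]\label{lem:cap}
If $0<R\le1$ and $f$ is a profile vanishing for $r\ge R$, then
\begin{equation}\label{eq:cap}
 D(f)\le\int_{B_R}\omega_Rf^s\,dV.
\end{equation}
Furthermore, for each fixed $b\in(0,2]$ with $b<a$,
\begin{equation}\label{eq:omega}
 \omega_R(r)\le Cr^b-c_1(r/R)^a\qquad(0<r<R).
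\end{equation}
\end{lemma}

\begin{proof}
Let $v(t)=f(r)$. By (F1) and~\eqref{eq:transplant},
\[
 K^s\|\nabla f\|_p^s\ge\int_{\R^n}v^s\,dx=\int_{B_R}F^{-k}f^s\,dV,
\]
so~\eqref{eq:cap} follows from~\eqref{eq:up}. For~\eqref{eq:omega}, note that
$I_R(r)\le\int_r^\infty\tau^{b-1-a}\,d\tau=r^{b-a}/(a-b)$.
\end{proof}

\subsection{Concentrating test functions}

\begin{lemma}[Transplanted Talenti functions]\label{lem:test}
For $0<2\lambda\le R\le1$, let $u=u_{\lambda,R}$ be equal to $U_\lambda(t(r))$
on $B_R$ and to zero elsewhere. Then $u\in W^{1,p}(\Sn)$ and
$K\|\nabla u\|_p=1$. With constants independent of $\lambda$, $R$ and $h\ge0$,
\begin{align}
 D(u+h)&\ge c\bigl(\lambda^aI_R(\lambda)+h\lambda^\beta+h^s\bigr)
          -C(\lambda/R)^a,\label{eq:testD}\\
 \|u\|_p^p&\le C\lambda^p\int_1^{R/\lambda}y^{p-a-1}\,dy.\label{eq:testL}
\end{align}
\end{lemma}

\begin{proof}
The function $u$ is continuous, it is $C^1$ where $r\ne0,R$, and
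$K\|\nabla u\|_p=1$ by~\eqref{eq:transplant}. Hence $u\in W^{1,p}(\Sn)$.
Since $\sin\tau\asymp\tau$, we have $t^{-a}\asymp r^{-a}-R^{-a}$. In
particular, $t(\lambda)\le C\lambda$, and $t\ge c_0r$ on $(0,R)$ for some
$c_0=c_0(n,p)>0$. It follows that
\[
 u\ge c\lambda^{-\beta}\ \text{ on }B_\lambda,\qquad
 u\le C\lambda^{-\beta}(1+r/\lambda)^{-a}\ \text{ on }B_R.
\]
The upper bound gives~\eqref{eq:testL} after the substitution $r=\lambda y$,
because $n-ap=p-a$ and $R/\lambda\ge2$.

Next, $\int_{\R^n}|x|^aU^s\,dx$ is finite, since $as-a-n=p/(p-1)>0$. Also
$I_R\ge0$, and $I_R(r)\ge I_R(\lambda)$ wherever $t\le c_0\lambda$.
Thus~\eqref{eq:transplant}, \eqref{eq:down} and scaling give
\begin{align*}
 D(u)=\int_{\R^n}(F^k-1)U_\lambda^s\,dx
 &\ge cI_R(\lambda)\int_{|x|\le c_0\lambda}|x|^aU_\lambda^s\,dx
     -CR^{-a}\int_{\R^n}|x|^aU_\lambda^s\,dx\\
 &\ge c\lambda^aI_R(\lambda)-C(\lambda/R)^a.
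\end{align*}
Finally, adding $h$ leaves the gradient unchanged, while
$(u+h)^s-u^s\ge\max\{h^s,shu^{s-1}\}$. Since
$\int_{B_\lambda}u^{s-1}\,dV\ge c\lambda^{n-\beta(s-1)}=c\lambda^\beta$, this
proves~\eqref{eq:testD}.
\end{proof}

\section{Optimal powers}\label{sec:powers}

Let $\theta_1$ be the better of the two exponents in Lemma~\ref{lem:local}:
\[
 \theta_1=\max\{p,\min\{s,n/p\}\}=\min\{s,\max\{p,n/p\}\}.
\]
For $2<a<p$, define $\theta_2\in(2,p)$ by $1/\theta_2=1/p+1/2-1/a$. We shall
show that $\T(n,p)$ is the interval
\[
 \mathcal J=
 \begin{cases}
 (0,\theta_1],&a<2\quad\text{(A)},\\
 (0,\min\{2,\theta_1\}],&a\ge\max\{2,p\}\quad\text{(B)},\\
 (0,\theta_2],&2<a<p\quad\text{(C)},\\
 (0,p),&2=a<p\quad\text{(D)}.
 \end{cases}
\]
These four cases cover all $(n,p)$. If $a=2$, then $n/p=3-2/p$. Consequently,
\begin{equation}\label{eq:border}
 a=2\ge p\quad\Longrightarrow\quad
 \theta_1\le2,\ \text{ with equality only if }(n,p)=(4,2).
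\end{equation}

\subsection{Admissible powers}

\begin{proposition}\label{prop:suff}
For each $\theta\in\mathcal J$ there is a constant $C$ such that
$D(w)\le Cz^\theta$ on $\W$. In particular, $\mathcal J\subset\T(n,p)$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by~\eqref{eq:reduction}. Since
$D(w)\le1$, we may assume that $z$ is small. A bound for one power then
implies the bound for all smaller powers.

\emph{Case} (A). Here $I_R(r)\le R^{2-a}/(2-a)$, so we can fix $R$ so small
that $\omega_R\le0$. By~\eqref{eq:cap}, both functions in
Lemma~\ref{lem:local} have $D(f)\le0$. The better of the two bounds in that
lemma is $D(w)\le Cz^{\theta_1}$.

\emph{Case} (B). Let $\theta=\min\{2,\theta_1\}$, and suppose first that
$\theta<a$. Take $R=1$ and $b=\theta$ in Lemma~\ref{lem:cap}. By
Lemma~\ref{lem:moment}, both functions in Lemma~\ref{lem:local} satisfy
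\[
 D(f)\le C\int_{\Sn}r^\theta w^s\,dV\le Cz^\theta.
\]
Hence $D(w)\le Cz^\theta+Cz^{\theta_1}\le Cz^\theta$.

Otherwise $\theta=a=2$, so $(n,p)=(4,2)$ by~\eqref{eq:border}. For this pair
we use the classical stereographic argument. Apply (F1) to the function $v$
defined by $v(\tan\frac r2)=(1+\cos r)w(r)$. A change of variables and an
integration by parts give
\[
 1=\|v\|_{L^4(\R^4)}^2
 \le K^2\int_{\mathbb S^4}\bigl(w'-w\tan\tfrac r2\bigr)^2\,dV
 =\xi^2+2K^2z^2.
\]
Thus $D(w)=1-\xi^4\le2(1-\xi^2)\le4K^2z^2$.

\emph{Cases} (C) \emph{and} (D). Fix $b\in(0,2]$ with $b<a$, and set
\[
 \frac1\gamma=\frac1b-\frac1a,\qquad \frac1\theta=\frac1p+\frac1\gamma.
\]
By~\eqref{eq:omega}, $\omega_R(r)$ can be positive only if $r^{a-b}\le CR^a$,
and then $\omega_R(r)\le Cr^b\le CR^\gamma$. Lemma~\ref{lem:local}(i)
and~\eqref{eq:cap} therefore give
\[
 D(w)\le CR^\gamma+C(z/R)^p\qquad(z\le R\le1).
\]
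The choice $R=z^{\theta/\gamma}$ yields $D(w)\le Cz^\theta$. In case (C) we
take $b=2$, which gives $\theta=\theta_2$. In case (D), $\theta$ runs through
$(0,p)$ as $b$ runs through $(0,2)$.
\end{proof}

\subsection{Necessary bounds}

\begin{proposition}\label{prop:nec}
One has $\T(n,p)\subset\mathcal J$.
\end{proposition}

\begin{proof}
Let $\theta\in\T(n,p)$, and let $u=u_{\lambda,R}$ be as in
Lemma~\ref{lem:test}. Since $K\|\nabla u\|_p=1$, inequality~\eqref{eq:main}
says that $1+D(u+h)\le(1+B\|u+h\|_p^\theta)^{s/\theta}$. Hence, for $h\ge0$,
\begin{equation}\label{eq:nec}
 D(u+h)\le C(\|u\|_p+h)^\theta\qquad\text{whenever }\|u\|_p+h\le1.
\end{equation}
We compare this with~\eqref{eq:testD} as $\lambda\downarrow0$, writing
$\ell=\log(1/\lambda)$. In each test, $M$ is a fixed constant, chosen so large
that the negative term in~\eqref{eq:testD} is at most half of the positive one.

\emph{The bound $\theta\le\theta_1$.} Take $R=1$ and put $\mu=\min\{1,a/p\}$.
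By~\eqref{eq:testL}, $\|u\|_p\le C\lambda^\mu\ell^{1/p}$. For fixed
$h\in(0,1)$, letting $\lambda\downarrow0$ gives $h^s\le Ch^\theta$, so
$\theta\le s$. Next take $h=M\lambda^\mu$. As $\mu+\beta\le a$, the term
$h\lambda^\beta$ absorbs $\lambda^a$, and we get
$\lambda^{\mu+\beta}\le C\lambda^{\mu\theta}\ell^{\theta/p}$. Therefore
$\theta\le1+\beta/\mu=\max\{n/p,p\}$. This settles case (A) and,
by~\eqref{eq:border}, case (B) with $a=2$.

\emph{The case $a>2$.} Take $h=0$ and $R=M\lambda^{1-2/a}$. For small
$\lambda$ we have $2\lambda\le R\le1$, so that
$\lambda^aI_R(\lambda)\ge\lambda^a\int_\lambda^{2\lambda}\tau^{1-a}\,d\tau
=c\lambda^2$, whereas $(\lambda/R)^a=M^{-a}\lambda^2$. Lemma~\ref{lem:test}
gives
\begin{equation}\label{eq:test1}
 D(u)\ge c\lambda^2,\qquad
 \|u\|_p^p\le C
 \begin{cases}
 \lambda^p,&a>p,\\
 \lambda^p\ell,&a=p,\\
 \lambda^{2p/\theta_2},&a<p,
 \end{cases}
\end{equation}
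where we used $p-2(p-a)/a=2p/\theta_2$. By~\eqref{eq:nec}, $\theta\le2$ in
case (B) and $\theta\le\theta_2$ in case (C).

\emph{The case $2=a<p$.} Take $h=0$ and $R=M\ell^{-1/2}$. For small $\lambda$
we have $I_R(\lambda)=\log(R/\lambda)\ge\ell/2$, whereas
$(\lambda/R)^2=M^{-2}\lambda^2\ell$. Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:test2}
 D(u)\ge c\lambda^2\ell,\qquad \|u\|_p^p\le C\lambda^2\ell^{1-p/2}.
\end{equation}
Thus $\|u\|_p\to0$ and $D(u)/\|u\|_p^p\to\infty$. By~\eqref{eq:nec},
$\theta<p$ in case (D).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:powers}}

Propositions~\ref{prop:suff} and~\ref{prop:nec} give $\T(n,p)=\mathcal J$, and
it remains to match the cases. The numbers $a-2$ and $a-p$ have the signs of
$n-(3p-2)$ and $n-p^2$, respectively. Moreover, $\theta_1=p$ if $n\le p^2$,
and $\theta_1=\min\{s,n/p\}$ if $n>p^2$.

The first line of the theorem is case (A), or case (B) when $a=p=2$. The
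second line is case (B) if $a\ge2$. If $a<2$, it is case (A), and then
$n<3p-2\le2p$, so that $\theta_1=\min\{2,s,n/p\}$. The last four lines are the
cases (B), (C), (D) and (A), in this order, because $\theta_1\ge p>2$ there and
\[
 \frac1{\theta_2}=\frac1p+\frac12-\frac{p-1}{n-p}
 =\frac{np+2n-3p^2}{2p(n-p)}.
\]
This completes the proof.\qed

\section{Sharp growth of the lower-order coefficient}\label{sec:growth}

This section proves Theorem~\ref{thm:growth}. Let $p>2$, and let $\varepsilon$
be small. Regions I--IV correspond to $a>p$, $2<a<p$, $a=p$ and $a=2$. The
exponent of $\varepsilon$ in Region II equals $1-p/\theta_2$.

\subsection{Lower bounds}

Use the functions in~\eqref{eq:test1} with $\lambda^2=T\varepsilon$ in Regions
I--III, and those in~\eqref{eq:test2} with $\lambda$ small and
$\lambda^2\ell=T\varepsilon$ in Region IV. Here $T$ is a large fixed constant.
In all cases $\ell\asymp\log(1/\varepsilon)$ and $D(u)\ge cT\varepsilon$. The
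numerator in~\eqref{eq:Beps} is therefore
\[
 (1+D(u))^{p/s}-1-\varepsilon K^{-p}\ge\varepsilon.
\]
Hence $B_\varepsilon(n,p)\ge\varepsilon/\|u\|_p^p$. Inserting the bounds for
$\|u\|_p^p$ from~\eqref{eq:test1} and~\eqref{eq:test2} gives the four lower
bounds.

\subsection{Upper bounds}

By (F2) and homogeneity, we need only consider profiles $w$ with $\|w\|_s=1$
for which the numerator in~\eqref{eq:Beps} is positive. Such a $w$ lies in
$\W$ and satisfies $(1+\varepsilon K^{-p})\xi^p<1$. Thus
\[
 \delta:=D(w)\ge1-\xi^p\ge c\varepsilon,
\]
and the quotient in~\eqref{eq:Beps} is at most $\delta/z^p$.

\emph{Regions I and II.} Proposition~\ref{prop:suff} gives
$\delta\le Cz^\theta$ with $\theta=2$ and $\theta=\theta_2$, respectively. As
$\theta<p$, it follows that
$\delta/z^p\le C\delta^{1-p/\theta}\le C\varepsilon^{1-p/\theta}$.

\emph{Region IV.} Now $\omega_R(r)=r^2(C_1\log(R/r)-c_1R^{-2})$. This is
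positive only if $r\le e^{-c_2/R^2}$, where $c_2=c_1/C_1$, and it is at most
$Cr$ by~\eqref{eq:omega}. Choose $R^2=c_2/(2\log(1/\varepsilon))$. Then
$\omega_R\le C\varepsilon^2\le\delta/2$. If $z\le R$,
Lemma~\ref{lem:local}(i) and~\eqref{eq:cap} give $\delta\le C(z/R)^p$. If
$z>R$, the same bound holds because $\delta\le1$. So
$\delta/z^p\le CR^{-p}\le C[\log(1/\varepsilon)]^{p/2}$.

\emph{Region III.} If $z^p\ge\varepsilon^{(p-2)/4}$, then
$\delta/z^p\le\varepsilon^{-(p-2)/4}$, which is more than enough. We may
therefore assume that $L:=\log(1/z)\ge c\log(1/\varepsilon)$. Put
\[
 Q=\int_{\Sn}r^pw^s\,dV.
\]
Let $z\le R\le1$, and take $f$ from Lemma~\ref{lem:local}(i). Since $f\le w$,
with equality on $B_{R/2}$, Lemma~\ref{lem:moment} gives
\[
 \int_{\Sn}r^2f^s\,dV\le Cz^2,\qquad
 Q-\int_{\Sn}r^pf^s\,dV\le\int_{\{r>R/2\}}r^pw^s\,dV\le CR^{p-s}z^s.
\]
Combine Lemma~\ref{lem:local}(i) with Lemma~\ref{lem:cap} for $b=2$, keeping
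the negative term in~\eqref{eq:omega}. As $a=p$, the result is
\[
 0<\delta\le Cz^2-c_1R^{-p}Q+Cw(R/2)^pR^{n-p}+C(z/R)^s.
\]
Multiplying by $R^{p-1}$ and integrating over $z<R<z^{1-2/p}$, we find
\[
 QL\le Cz^2z^{p-2}+C\int_0^1w(R/2)^pR^{n-1}\,dR+Cz^sz^{p-s}\le Cz^p.
\]
Now use the same two lemmas with $R=1$, followed by Jensen's inequality:
\[
 \delta\le C\int_{\Sn}r^2w^s\,dV+Cz^p\le CQ^{2/p}+Cz^p\le Cz^2L^{-2/p}.
\]
The last step uses that $z^{p-2}L^{2/p}$ is bounded. Consequently,
\[
 \frac{\delta}{z^p}\le\frac{C\delta^{1-p/2}}{L}
 \le\frac{C\varepsilon^{1-p/2}}{\log(1/\varepsilon)}.
\]
This proves Theorem~\ref{thm:growth}.\qed

\end{document}
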